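# A short proof of continuity in the elliptic and parabolic $\mathcal B_1$ classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three continuity theorems of Skrypnik and Voitovych for $\mathcal B_1$ classes with generalized Orlicz growth. The elliptic theorem follows from one pigeonhole choice and one recursion. The degenerate and singular parabolic theorems follow from a single argument with two lemmas. In the singular case this argument also removes a hypothesis and weakens the non-logarithmic condition.

## 1. Known results and what is new

Skrypnik and Voitovych [SV1] prove continuity in the classes $\mathcal B_{1,g,\lambda}$ in three cases: elliptic (Theorem 2.1), degenerate parabolic (Theorem 3.1) and singular parabolic (Theorem 3.2).

Their elliptic proof follows De Giorgi [DG, LU], with a critical mass lemma and a measure shrinking lemma. Their parabolic proofs follow [Di, CD] and use seven lemmas. The degenerate case requires two alternatives, analysed separately. The singular case requires an additional differential inequality, [SV1, (3.10)], which is assumed and then used in a further iteration. The sequel [SV2] obtains sharper conditions under a different hypothesis on $g$. It still separates the two cases and assumes additional inequalities.

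For standard elliptic growth, short proofs are due to Tilli [T] and to Klaus and Liao [KL]. The latter uses the local supremum estimate, a logarithmic estimate and stability under convex compositions. For parabolic equations with power growth, simplified or unified proofs appear in [GSV, DGV, Li, CV]. These concern solutions of equations, and no equation is available in a $\mathcal B_1$ class. Hwang and Lieberman [HL] treat degenerate and singular Orlicz growth separately.

We prove all three theorems of [SV1]. The only external tool is the Sobolev–Poincaré inequality in $W^{1,1}$. The new points are these.

1. **The two elliptic lemmas become one step.** In a layer of levels that occupies little measure, De Giorgi's recursion has a small constant. No small initial measure is then needed.
2. **The two parabolic cases become one.** We use no logarithmic estimate, Harnack inequality or parabolic embedding, and we never compare the growth exponents with $2$.
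3. **The parabolic result is stronger.** Inequality [SV1, (3.10)] is unnecessary. The growth of $g$ may oscillate between any exponents $1<p\le q$. The singular case holds under the same condition on $\lambda$ as the elliptic case.

Two ideas are borrowed. Moving level and radius with one parameter is in the spirit of [T]. Lowering the level as time advances is a discrete form of the exponential change of variables in [DGV].

## 2. Definitions and statements

Let $n\ge2$ and $|u|\le M$. Suprema, infima and oscillations of $u$ and its truncations are essential ones. The point under study is the origin, and $B_r=B_r(0)$.

The function $\lambda:(0,1)\to[0,\infty)$ is nonincreasing. The function $g(z,\cdot)$ is positive, nondecreasing and unbounded, where $z$ is a point of space or of space-time. We merge the structural constants of [SV1] into $K\ge1$, $\alpha>0$ and $d\ge q>1$. For some $s_0\ge0$ we assume
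$$g(z,V')\le K(V'/V)^{q-1}g(z,V)\qquad(V'\ge V>s_0),\tag{H1}$$
$$g(z,V)\le Ke^{K\lambda(r)}g(z',V).\tag{H2}$$
The range of (H2) is specified below.

For each ball $B=B_r(y)$ and $\sigma\in(0,1)$, fix a standard cutoff $\zeta$. We use only that $\mathbf 1_{(1-\sigma)B}\le\zeta\le\mathbf 1_B$. For $v=\pm u$ and $-M<l<k<M$, put
$$W=(k-v)_+,\qquad S=\{l\le v<k\},\qquad \Psi=g\Big(\cdot,\frac{KW}{\sigma r\zeta}\Big)\frac Wr\,\zeta^{d-1},$$
with $\Psi=0$ where $W\zeta=0$. The inequalities below are required for both signs, for all such $l,k,\sigma$, and for all $\varepsilon\in(0,1]$. They are unchanged when the same constant is added to $v$, $l$ and $k$.

**The elliptic class.** Here $u\in W^{1,1}_{\rm loc}(\Omega)$. Whenever $B_{8r}(y)\subset\Omega$ and $m=\sup_BW\ge r$,
$$\int_{B\cap S}|\nabla v|\zeta^d\le \frac{Ke^{K\lambda(r)}}{\varepsilon}\frac mr|B\cap S|+\frac{K\sigma^{-K}\varepsilon^\alpha}{g(y,m/r)}\int_B\Psi.\tag{1}$$
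Condition (H2) holds for $z,z'\in B_r$ and $1\le V\le2M/r$ when $B_{8r}\subset\Omega$.

**The parabolic class.** Here $u\in C_tL^2_x\cap L^1_tW^{1,1}_x$ on $Q_0=B_{R_0}\times(-R_0,0)$. Let $D=B\times(s,t)$, where $t-s\le r$ and $B_{8r}(y)\times(t-8r,t)\subset Q_0$. If $m=\sup_DW\ge r$, then
$$\iint_{D\cap S}|\nabla v|\zeta^d\le \frac{Ke^{K\lambda(r)}}{\varepsilon}\frac mr|D\cap S|+\frac{K\sigma^{-K}\varepsilon^\alpha}{g(y,t,m/r)}\Big(\int_BW^2(s)\zeta^d+\iint_D\Psi\Big).\tag{2}$$
For any $m$ and for $t<0$,
$$\int_BW^2(t)\zeta^d\le\int_BW^2(s)\zeta^d+K\sigma^{-K}\iint_D\Psi.\tag{3}$$
These are [SV1, (3.1)–(3.3)] with time cutoff equal to $1$.

For some $K_0>0$, condition (H2) holds for $z,z'\in B_r\times(-K_0r,0]$ and $1<V<M/r$, whenever the corresponding open cylinder lies in $Q_0$. For some $p>1$, the function $g_0=g(0,0,\cdot)$ satisfies
$$g_0(V')\ge K^{-1}(V'/V)^{p-1}g_0(V)\qquad(V'\ge V>s_0).\tag{H3}$$

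We read the definitions as the proofs in [SV1] use them; see in particular Lemma 5.1 there. Subcylinders may have any vertex, the cutoff exponent satisfies $d\ge q$, and the hypotheses on $g$ include the point where $g$ is frozen. The first two conventions are explicit in [SV2, Definition 2.1].

The *data* are $n,q,K,\alpha$ and, in the parabolic case, $p$. The letter $C$ denotes constants depending only on the data. Put
$$\Theta(r)=\exp\big(ce^{\beta\lambda(r)}\big)$$
and consider the conditions
$$\Theta(r)\le\tfrac32\Theta(2r),\tag{4}$$
$$\int_0\frac{dr}{r\,\Theta(r)}=\infty.\tag{5}$$

**Theorem A.** There are $c,\beta>0$, depending only on the data, with the following property. Let $u$ be in the elliptic class, let $\rho<1$ and $B_{8\rho}\subset\Omega$, and assume (4) for $r\le\rho/2$. Then, for $2r<\rho$,
$$\operatorname*{osc}_{B_r}u\le2M\exp\Big(-\int_{2r}^\rho\frac{dt}{t\,\Theta(t)}\Big)+(1+s_0)\rho\,\Theta(\rho).$$
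If (5) also holds, then $u$ is continuous at the origin.

**Theorem B.** There are $c,\beta>0$, depending only on the data, with the following property. Let $u$ be in the parabolic class. Assume (4) for small $r$, and assume (5). Then $u$ is continuous at the origin, that is, its oscillation on $B_r\times(-r,0)$ tends to $0$ with $r$.

Theorem A is [SV1, Theorem 2.1]. Theorem B contains the other two theorems, with $s_0=b_0R^{-\delta}$ in the notation of [SV1].

* For Theorem 3.1, take $p=2+\mu_1$ and $q=2+\mu_2$. Its conditions (3.11) and (3.12) contain (4) and (5).
* For Theorem 3.2, take $p=2-\mu_4$, $q=2-\mu_3$ and any $\bar c\in(0,1]$. There $\Lambda_1=\Theta\ge1$. Condition (3.13) gives $8\Theta(r)\le8\Theta(2r)+\ln\frac32$, hence (4). The radii in (3.15) satisfy $r_i\le r_{i-1}/e$, so
$$\int_{r_i}^{r_{i-1}}\frac{dr}{r\Theta(r)}\ge\frac1{\Theta(r_i)}\ge e^{-8\Theta(r_i)}.$$
Thus (3.15) gives (5).

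## 3. Three elementary facts

First, suppose $\bar m\ge\sup W$ and $\bar m/r>s_0$. Monotonicity of $g$, (H1) and $d\ge q$ give
$$\Psi\le C\sigma^{1-q}\,\frac{\bar m}r\,g(\cdot,\bar m/r)\,\mathbf 1_{\{v<k\}}.\tag{6}$$

Second, for $f\in W^{1,1}(B)$ on a ball of radius $r$, and $l<k$, we have De Giorgi's inequality
$$(k-l)\Big(\frac{|B\cap\{f\le l\}|}{|B|}\Big)^{1-\frac1n}\frac{|B\cap\{f\ge k\}|}{|B|}\le\frac{Cr}{|B|}\int_{B\cap\{l<f<k\}}|\nabla f|.\tag{I}$$
This is the Sobolev–Poincaré inequality for $\min\{(k-f)_+,k-l\}$, which vanishes on $\{f\ge k\}$.

Third, we use the classical fast convergence lemma in the following form.

**Lemma 1.** Let $\gamma,\kappa>0$. Let $Y:[0,1]\to(0,\infty)$ be nondecreasing, and suppose $Y(x/2)\le\Gamma x^{-\gamma}Y(x)^{1+\kappa}$ for $0<x\le1$. Then $1\le2^{\gamma/\kappa}\,\Gamma\, Y(1)^\kappa$.

*Proof.* The number $J=\inf_{0<x\le1}x^{-\gamma/\kappa}Y(x)$ lies in $[Y(0),Y(1)]$, so it is positive. Multiply the hypothesis by $(x/2)^{-\gamma/\kappa}$ and take the infimum. This gives $J\le2^{\gamma/\kappa}\Gamma J^{1+\kappa}$. ∎

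## 4. Proof of Theorem A

Let $\omega=\operatorname{osc}_{B_\rho}u$ and $L=e^{K\lambda(\rho/2)}$. One of the functions $u-\inf_{B_\rho}u$ and $\sup_{B_\rho}u-u$ is at least $\omega/2$ on half of $B_{\rho/2}$. Call it $v$.

Let $N=\lceil\varepsilon^{-2n(1+\alpha)}\rceil$, with $\varepsilon\in(0,1]$ chosen below, and suppose that $\omega>2^{N+2}(1+s_0)\rho$. The layers $\{k/2\le v<k\}$ with $k=2^{-j}\omega$, $1\le j\le N$, are disjoint. Fix $k$ whose layer occupies at most a fraction $1/N$ of $B_\rho$.

We claim that $v\ge k/4$ a.e. in $B_{\rho/2}$. Suppose not. Then
$$Y(x)=\frac{|B_{(1+x)\rho/2}\cap\{v<(1+x)k/2\}|}{|B_\rho|},\qquad 0\le x\le1,$$
is positive and nondecreasing.

Apply (1) on the ball $B_r$ with $r=(1+x)\rho/2$, with $\sigma=x/4$, and with levels $(1+x/2)k/2<(1+x)k/2$. Here $k/4\le m\le k$, so $m>(1+s_0)r$. Thus (6) with $\bar m=m$ and (H2) cancel $g$ from (1). Since $\zeta=1$ on $B_{(1+x/2)\rho/2}$, inequality (I) on that ball yields
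$$x\,Y(x/2)^{1-\frac1n}\le CL\Big(\frac1\varepsilon\min\Big\{\frac1N,Y(x)\Big\}+\varepsilon^\alpha x^{-K-q}Y(x)\Big)\le CL\varepsilon^\alpha x^{-K-q}\,Y(x)^{1-\frac1{2n}}.$$
The last step uses $Y\le1$ and $\min\{1/N,Y\}\le N^{-1/(2n)}Y^{1-1/(2n)}$.

Lemma 1, with $1+\kappa=\frac{2n-1}{2n-2}$, gives $1\le CL\varepsilon^\alpha$. Choosing $\varepsilon^\alpha=1/(2CL)$ gives a contradiction and proves the claim.

Now $N\le CL^{2n(1+\alpha)/\alpha}$. We can therefore fix $c,\beta$, depending only on the data, so that $2^{N+3}\le\Theta(\rho/2)$. By (4), $2^{N+2}\le\Theta(\rho)$. Including the case of small $\omega$, we obtain
$$\operatorname*{osc}_{B_{\rho/2}}u\le\max\Big\{\Big(1-\frac1{\Theta(\rho)}\Big)\operatorname*{osc}_{B_\rho}u,\ (1+s_0)\rho\,\Theta(\rho)\Big\}.$$

Apply this at the radii $\rho_j=2^{-j}\rho$. By (4), $\rho_j\Theta(\rho_j)\le(3/4)^j\rho\,\Theta(\rho)$. By monotonicity,
$$\sum_{i<j}\frac1{\Theta(\rho_i)}\ge\int_{\rho_j}^\rho\frac{dt}{t\,\Theta(t)}.$$
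Choosing $j$ with $r\le\rho_j<2r$ gives the stated estimate. Under (5), use the estimate with $\rho_j$ in place of $\rho$, let $r\to0$, and then let $j\to\infty$. This gives continuity. ∎

## 5. Proof of Theorem B

Lemma 2 turns small measure at one time into a pointwise bound. Lemma 3 produces that small measure from measure at most one half.

### 5.1. Normalization

Define the time scale
$$\theta(k,r)=\frac{rk}{g_0(k/r)}.$$
We may assume $K_0\le1$. Fix $b\ge2(1+s_0)$ with $g_0(b)\ge2M/K_0$. Let $0<\omega\le2M$ and $0<R\le\min\{\omega/b,R_0/10,1/2\}$. Put
$$Q(R)=B_R\times(-\theta(\omega,R),0),$$
and assume $\operatorname{osc}_{Q(R)}u\ge\omega$. Let $v$ be either $u-\inf_{Q(R)}u$ or $\sup_{Q(R)}u-u$, and write $w_k=(1-v/k)_+\in[0,1]$.

We use parameters $L\ge2$ and $0<\eta\le h\le1/2$. Both $h$ and $\eta$ will be chosen in terms of $L$ and the data alone. Set
$$\rho=\eta R,\qquad T=\eta\,\theta(\omega,R),$$
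and normalize spatial measure so that $|B_\rho|=1$.

Call a level $k$ and a radius $r$ *admissible* if
$$\eta\omega\le k\le h\omega/4,\qquad h\rho\le r\le\rho.$$
They then satisfy
$$b\le\omega/R\le k/r<M/\rho,\qquad \theta(k,r)\le Tr/\rho\le K_0r.\tag{7}$$
In the admissible range, (H1) shows that changing $k$ or $r$ by a factor at most $32$ changes $\theta$ by a factor at most $C$. We use this without comment. By (H3),
$$\theta(k,h\rho)\le Kh^p\,\theta(k,\rho).\tag{8}$$

Let $k$ be admissible. Let $D=B\times(s,t)\subset B_\rho\times(-T,0)$ have admissible radius $r$ and height at most $r$. By (7), condition (H2) at radius $\rho$ compares $g(\cdot,k/r)$ with $g_0(k/r)$ on $D$ and at its vertex. So (6) gives
$$\Psi\le Ce^{K\lambda(\rho)}\sigma^{1-q}\frac{k^2}{\theta(k,r)}\mathbf 1_{\{v<k\}}.$$
If $\inf_Dv\le k/2$, then $r\le k/2\le m\le k$. By (H1) and (H2), the denominator in (2) is then at least $g_0(k/r)/(Ce^{K\lambda(\rho)})$.

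Put $a=K+q$ and $\ell(r)=C_1e^{2K\lambda(r)}$, where $C_1\ge1$ is large and depends only on the data. Assume that
$$L\ge\ell(\eta^2R).\tag{9}$$
We verify this in §5.4. Since $r\ge\eta^2R$, inequality (3) becomes
$$\int w_k^2(t)\zeta^d\le\int w_k^2(s)\zeta^d+\frac{L\sigma^{-a}}{\theta(k,r)}\,|D\cap\{v<k\}|.\tag{P}$$
If $\inf_Dv\le k/2$ and $0<l<k$, inequality (2) becomes
$$\frac rk\iint_{D\cap S}|\nabla v|\zeta^d\le\frac L\varepsilon|D\cap S|+L\sigma^{-a}\varepsilon^\alpha\Big(\theta(k,r)\,|B\cap\{v(s)<k\}|+|D\cap\{v<k\}|\Big).\tag{G}$$
All cylinders used below meet the height restriction, by (7).

We write $X\lesssim X'$ for $X\le L^CX'$. Since $L\ge2$, this absorbs constants depending on the data. A *small power* means a number $L^{-C}$ with $C$ sufficiently large in terms of the data. Implied constants never depend on a parameter that has not yet been fixed.

### 5.2. From small measure to a pointwise bound

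**Lemma 2.** There is a small power $\delta\le1/2$ with the following property. Let $k$ and $k/2$ be admissible, and let $\theta=\theta(k,\rho)$. If
$$|B_\rho\cap\{v(-\delta\theta)<k\}|\le\delta^{n+1},$$
then $v\ge k/4$ a.e. in $B_{\rho/2}\times(-\delta\theta/2,0)$.

*Proof.* Measure time in units of $\theta$, and put $U(\xi,t)=|B_{\xi\rho}\cap\{v(t)<\xi k\}|$. Let $1/2\le\xi-\sigma<\xi\le1$. Then $B_{(\xi-\sigma)\rho}\subset(1-\sigma)B_{\xi\rho}$, and $w_{\xi k}\ge\sigma$ where $v<(\xi-\sigma)k$. So (P) gives
$$U(\xi-\sigma,t)\lesssim\sigma^{-a-2}\Big(U(\xi,s)+\int_s^tU(\xi,\cdot)\Big),\qquad-\delta\le s\le t<0.\tag{10}$$

With $s=-\delta$ and $\sigma=1/(4n+4)$, this gives
$$\sup_tU(\xi-\sigma,t)\lesssim\delta^{n+1}+\delta\sup_tU(\xi,t).$$
Use this $n+1$ times, starting from $U(1,t)\le1$. We obtain
$$\sup_{-\delta\le t<0}U(3/4,t)\lesssim\delta^{n+1}.\tag{11}$$
In particular, if $\delta$ is a small power, then $v(t)\ge3k/4$ on at least half of $B_{\rho/2}$ at each of these times.

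Suppose the conclusion fails. For $0\le x\le1$ put
$$I_x=[-(1+x)\delta/2,0),\qquad Y(x)=\sup_{t\in I_x}U(\tfrac12+\tfrac x4,t).$$
Then $Y$ is positive and nondecreasing. Fix $x>0$, and let $\xi=\frac12+\frac x4$ and $\sigma=\frac x{16}$.

Since the conclusion fails, (G) applies on $B_{\xi\rho}\times I_x$ with levels $(\xi-\sigma)k<\xi k$. Take $\varepsilon=1$, and use (I) on $B_{(\xi-\sigma)\rho}$ at almost every time. This gives
$$\int_{I_x}U(\xi-\sigma,\cdot)\le Y(x)^{\frac1n}\int_{I_x}U(\xi-\sigma,\cdot)^{1-\frac1n}\lesssim x^{-a-1}Y(x)^{1+\frac1n}.$$

Now use (10) with $\xi-\sigma$ in place of $\xi$ and with $t\in I_{x/2}$. Average over $s\in I_x\setminus I_{x/2}$, an interval of length $x\delta/4$. We get
$$Y(x/2)\lesssim\delta^{-1}x^{-2a-4}\,Y(x)^{1+\frac1n}.$$
Lemma 1 and (11) yield $1\lesssim\delta^{-1}Y(1)^{1/n}\lesssim\delta^{1/n}$. This is false when $\delta$ is a small power. ∎

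### 5.3. From measure one half to small measure

Fix $\delta$ as in Lemma 2. We lower the level in short time steps and look at averages over balls of radius $h\rho$. Each step costs an error of order $h^p$. An interface between large and small averages occupies volume at least of order $h$. Since $p>1$, such an interface cannot persist.

**Lemma 3.** There are small powers $\tau$ and $h$ with the following property. Put
$$r=h\rho,\qquad N=\lfloor h^{-p}\rfloor,\qquad k_j=32^{-j}h\omega/4,$$
and suppose that $k_N$ is admissible. Given $t_N\in[-T/2,0)$, define $t_0<\dots<t_N$ by $t_{j+1}-t_j=\tau\theta(k_j,r)$. Then $t_0\ge-T$, and
$$|B_\rho\cap\{v(t_0)<k_0\}|\le\tfrac12\quad\Longrightarrow\quad|B_\rho\cap\{v(t_N)<k_N/2\}|\le\delta^{n+1}.$$

*Proof.* All cutoffs in this proof have $\sigma=\delta^{n+1}/(100n)$. Write
$$\nu=3n\sigma,\qquad I_j=(t_j,t_{j+1}),\qquad w_j=w_{k_j},\qquad S_j=\{k_{j+1}\le v<2k_{j+1}\}.$$
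Let $\chi_j(y)$ be the fraction of times $t\in I_j$ for which $(y,t)\in S_j$.

Consider the error term in (P) at level $k_j$ or $k_{j+1}$, over a subinterval of $I_j$. On a ball $B$ of radius $r$ it is at most $CL\sigma^{-a}\tau|B|$. On $B_\rho$ it is at most $CL\sigma^{-a}\tau h^p$, by (8). Fix a small power $\tau\le1/(2K)$, independent of $h$, such that these errors are at most
$$\sigma|B|\qquad\text{and}\qquad\sigma/(2N),\tag{12}$$
respectively. By (7) and (8), $t_N-t_0\le N\tau Kh^pT\le T/2$. Thus $t_0\ge-T$.

*Step 1: the layers $S_j$ have bounded total size.* Let $\phi=\zeta^d$ for the ball $B_\rho$, and put $E_j=\int w_j^2(t_j)\phi$. By hypothesis, $E_0\le1/2$.

Where $v<2k_{j+1}$ we have $w_j^2>(15/16)^2>7/8$. Also $w_{j+1}\le w_j$ everywhere, and $w_{j+1}=0$ on $S_j$. Hence
$$w_{j+1}^2+\tfrac12\mathbf 1_{S_j}\le w_j^2.$$
For $t\in I_j$, apply (P) at level $k_j$ on $(t_j,t)$ and at level $k_{j+1}$ on $(t,t_{j+1})$. Join the two estimates by the last inequality and average over $t$:
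$$E_{j+1}+\tfrac12\int\chi_j\phi\le E_j+\sigma/N.$$
Consequently,
$$E_j\le\tfrac12+\sigma,\qquad E_N\le E_j+\sigma,\qquad\sum_{j<N}\int\chi_j\phi\le2.\tag{13}$$

*Step 2: a local estimate.* Assume $h\le\sigma$, and let $B'=(1-2\sigma)B_\rho$. For $y\in B'$, write $\overline F(y)$ for the mean of a function $F\ge0$ over $B_r(y)$. By Fubini's theorem,
$$\int_{(1-3\sigma)B_\rho}F\le\int_{B'}\overline F\le\int F\phi.\tag{14}$$
Put $f_j=\overline{w_j^2(t_j)}$. We claim that
$$f_j(y)<\tfrac34\ \text{ and }\ f_{j+1}(y)>\nu\quad\Longrightarrow\quad1\lesssim\overline{\chi_j}(y).\tag{15}$$

Let $B=B_r(y)$ and $B^*=(1-\sigma)B$, so that $|B\setminus B^*|\le n\sigma|B|\le|B|/100$. For $t\in I_j$, apply (P) on $B$ over the same two intervals as in Step 1. By (12),
$$\int_{B^*}w_j^2(t)\le(\tfrac34+\sigma)|B|,\qquad\int_{B^*}w_{j+1}^2(t)\ge(\nu-2n\sigma-\sigma)|B|\ge\sigma|B|.$$
Therefore
$$|B^*\cap\{v(t)\ge2k_{j+1}\}|\ge\big(0.99-\tfrac87\cdot0.76\big)|B|\ge\tfrac1{10}|B|,$$
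$$|B^*\cap\{v(t)<k_{j+1}\}|\ge\sigma|B|.$$
The second bound allows us to use (G) on $B\times I_j$ with levels $k_{j+1}<2k_{j+1}$. Bound its left side below by (I) on $B^*$ at almost every time, and divide by $|B||I_j|$. Since $\theta(2k_{j+1},r)\le C|I_j|/\tau$, we obtain
$$1\lesssim\varepsilon^{-1}\,\overline{\chi_j}(y)+\varepsilon^\alpha.$$
Taking $\varepsilon$ to be a small power proves (15), with a constant independent of $h$.

*Step 3: the interface disappears.* Let $Z_j=B'\cap\{\nu<f_j<3/4\}$. By (15), on $B'$ we have
$$\mathbf 1_{\{f_{j+1}>\nu\}}\le\mathbf 1_{\{f_j\ge3/4\}}+L^C\overline{\chi_j}=\mathbf 1_{\{f_j>\nu\}}-\mathbf 1_{Z_j}+L^C\overline{\chi_j}.$$
Sum over $j<N$ and integrate over $B'$. By (13) and (14), $\sum_{j<N}|Z_j|\le1+2L^C$. Hence some $j$ satisfies
$$|Z_j|\lesssim1/N\le2h^p.$$

Fix this $j$. We have $|B'|\ge0.98$ and $\int_{B'}f_j\le E_j\le0.51$, so $|B'\cap\{f_j\ge3/4\}|\le0.68$. If $h$ is a small power, it follows that $|B'\cap\{f_j\le\nu\}|\ge1/4$.

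Since $f_j$ is a ball average of a function with values in $[0,1]$, we have $|\nabla f_j|\le C/r$. Inequality (I) for $-f_j$ on $B'$ now gives
$$|B'\cap\{f_j\ge3/4\}|^{1-\frac1n}\le C\frac\rho r|Z_j|\lesssim h^{p-1}.$$
As $p>1$, we can fix a small power $h$ for which $|B'\cap\{f_j>\nu\}|\le\sigma$.

By (14), $E_j\le3n\sigma+\nu+\sigma$. By (13), $E_N\le7n\sigma$. Finally, $w_N^2>1/4$ where $v<k_N/2$, so
$$|B_\rho\cap\{v(t_N)<k_N/2\}|\le n\sigma+4E_N\le29n\sigma\le\delta^{n+1}.\qquad∎$$

### 5.4. Conclusion

The numbers $1/\delta$, $1/h$ and $N$ are at most $L^C$. So there is $A\ge1$, depending only on the data, such that
$$\eta:=\exp(-L^A)\le\delta h\,32^{-N-1}.$$
With $k=k_N/2$, this says $\eta\omega\le\delta k/4$. In particular, all the levels needed in Lemmas 2 and 3 are admissible.

Take $t_N=-\delta\theta(k,\rho)$, which lies in $[-T/2,0)$ by (7). This determines $t_0$. The two candidates for $v$ have sum at least $\omega$, so one of them satisfies
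$$|B_\rho\cap\{v(t_0)<\omega/2\}|\le\tfrac12.$$
Apply Lemma 3 and then Lemma 2 to this $v$. They give $v\ge k/4\ge\eta\omega$ a.e. in $B_{\rho/2}\times(-\delta\theta(k,\rho)/2,0)$. This cylinder contains $Q(\eta\rho)=Q(\eta^2R)$, because
$$\theta(\omega,\eta\rho)\le\frac{\eta\omega\rho}{g_0(k/\rho)}\le\frac\delta4\,\theta(k,\rho).$$
Thus, under assumption (9),
$$\operatorname*{osc}_{Q(\eta^2R)}u\le\operatorname*{osc}_{Q(R)}u-\eta\omega.\tag{16}$$

Now choose $L=2\ell(R)$, $\beta=2KA$ and $c=3(2C_1)^A$. Then
$$\Theta(r)=\exp\big(3(2\ell(r))^A\big),\qquad\eta=\eta(R)=\Theta(R)^{-1/3}.$$
For small $R$, repeated use of (4) gives $\Theta(r)\le2(R/r)\Theta(R)$ for $r\le R$. Hence $\Theta(\eta^2R)\le2\eta^{-5}\le\eta^{-6}$. This means $(2\ell(\eta^2R))^A\le2L^A$, which proves (9).

Suppose that $u$ is not continuous at the origin, and take
$$\omega=\lim_{r\to0}\ \operatorname*{osc}_{B_r\times(-r,0)}u>0.$$
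Then $\operatorname{osc}_{Q(R)}u\ge\omega$ for every small $R$, so (16) holds for every small $R$. Starting from a small $R_1$, put $\eta_i=\eta(R_i)$ and $R_{i+1}=\eta_i^2R_i$. Then $R_i\to0$, and summing (16) gives $\omega\sum_i\eta_i\le2M$. Therefore
$$\int_0^{R_1}\frac{dr}{r\,\Theta(r)}\le\sum_i\frac{\ln(R_i/R_{i+1})}{\Theta(R_i)}=\sum_i2\eta_i^3\ln\frac1{\eta_i}\le\sum_i\eta_i<\infty.$$
This contradicts (5) and proves Theorem B. ∎
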